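# Regularized tournaments and the price of misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularized tournament of Lugosi and Mendelson attains an accuracy governed by two packing fixed points and two Rademacher fixed points. We construct a procedure governed by the Gaussian width of a descent set, truncated at an entropy level set by the misspecification. When the class is a linear space or contains the regression function, the multiplier fixed point disappears with no additional assumption. If the $L_2$ metric is known up to constants, both Rademacher fixed points disappear. The bound also improves the Gaussian bound of Bartl and Mendelson, by powers of the sample size in examples. We prove a minimax lower bound that matches up to one logarithm, and up to constants in several cases. We also show that the distance oracle of Bartl and Mendelson cannot be removed.

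## 1. Setting and previous results

Let $X$ have law $\mu$ and let $F\subset L_2(\mu)$ be closed and convex. Let $f^*$ minimize $\mathbb E(f(X)-Y)^2$ over $F$. Write $\|\cdot\|$ for the $L_2$ norm, $\xi=Y-f^*(X)$ and $V=\operatorname{span}(F-F)$. We assume that, for known $L\ge1$ and $\sigma>0$,
$$\|u\|_{L_4}\le L\|u\|,\qquad \|\xi u\|\le L\sigma\|u\|\quad(u\in V),\qquad \|\xi\|\le\sigma. \tag{M}$$
This follows from the assumption of [1], which is $L_4$–$L_2$ equivalence on $F-F$ together with $\|\xi\|_{L_4}\le\sigma$. It also allows independent noise with only two moments.

Let $\mathcal E(f)$ be the excess risk. Define the *misspecification*
$$b^*=\sup\{\mathbb E\,\xi u:\ u\in V,\ \|u\|\le1\}\in[0,\sigma].$$
It vanishes if $F$ is a linear space or contains $\mathbb E[Y|X]$. By convexity,
$$\|f-f^*\|^2\le\mathcal E(f)\le\|f-f^*\|^2+2b^*\|f-f^*\|\qquad(f\in F). \tag{1}$$

The regularizer $\Psi$ is a seminorm on $\operatorname{span}F$, possibly zero. Constants $c,C$ depend only on $L$ unless stated otherwise. As in [1], we leave measurability questions aside.

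**The theorem to be improved.** Lugosi and Mendelson [1] consider a hierarchy $F=F_1\supset F_2\supset\cdots$ with decreasing radii $\rho_\ell,r_\ell$. Their compatibility condition, which their proof uses at the radii given to the procedure, implies [1, §3.2]
$$f\in F_\ell,\ h\in F,\ \Psi(h-f)=\rho_\ell,\ \|h-f\|\le r_\ell\ \Longrightarrow\ \Psi(h)\ge\Psi(f)+\tfrac35\rho_\ell. \tag{S}$$
They require $r_\ell$ to exceed four fixed points of the sets
$$F_{f,\rho_\ell,r}=\{u\in F-f:\ \Psi(u)\le\rho_\ell,\ \|u\|\le r\},\qquad f\in F_\ell.$$
These are the packing parameters $\lambda_{\mathbb Q},\lambda_{\mathbb M}$, the Rademacher parameter $r_E$ and the multiplier parameter $\tilde r_{\mathbb M}$. If $f^*\in F_{\ell^*}$, they obtain $\mathcal E(\hat f)\le Cr_{\ell^*}^2$ and $\Psi(\hat f-f^*)\le\rho_{\ell^*}$. The failure probability is $2\sum_{\ell\le\ell^*}\exp(-cN\min\{1,r_\ell^2/\sigma^2\})$. The gap between these four parameters and the packing lower bounds is discussed in [2].

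**The best other results.**

- Lecué–Lerasle [3] and Oliveira–Resende [4] allow outliers. Their bounds retain both Rademacher fixed points.
- Bartl and Mendelson [5] replace these by Gaussian fixed points. They need the $L_2$ metric up to constants and a global entropy condition, and they do not treat regularization.
- For $b^*=0$ and a known metric, local entropy rates are due to Mendelson [6] for sub-Gaussian classes and to Li–Neykov [7] under a Bernstein condition. Both need all moments of the class and use its worst centre.
- For bounded classes with uniform entropy $a^{-p}$, $p>2$, and approximation error $b$, Rakhlin, Sridharan and Tsybakov [8] obtain the rate $\min\{N^{-2/(p+2)}+b^2,\ N^{-1/p}\}$.

## 2. Results

Let $G$ be the isonormal Gaussian process on $L_2$, and put $w(S)=\mathbb E\sup_{u\in S}G_u$. With $\varepsilon_i$ independent signs, define
$$W_K(T)=\sup\{w(S):S\subset T,\ |S|\le e^K\},\qquad \operatorname{Rad}(T)=\mathbb E\sup_{u\in T}\Big|\frac1N\sum_{i=1}^N\varepsilon_iu(X_i)\Big|.$$
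Fix any tolerance $\zeta>0$. The localized descent set is
$$T(r)=\{f-f^*:\ f\in F,\ \Psi(f)\le\Psi(f^*)+\zeta,\ \|f-f^*\|\le r\}.$$
Put
$$k(r)=\frac{Nr^2}{(\sigma+r)^2}\asymp N\min\Big\{1,\frac{r^2}{\sigma^2}\Big\},\qquad K(r,b)=\frac{N(b+r)^2}{(\sigma+r)^2}.$$

We treat two settings. With an *unknown metric*, as in [1], nothing further is given. With a *known metric*, as in [5], the learner has a symmetric function $\mathsf d$ with $\|f-h\|\le\mathsf d(f,h)\le L\|f-h\|$ on $F$.

For $b\in[b^*,\sigma]$, call $r$ **$b$-admissible** if
$$k(r)\ge C_0\quad\text{and}\quad W_{K(r,b)}(T(r))\le c_0\,r\sqrt{k(r)}, \tag{2}$$
and, only when the metric is unknown,
$$\operatorname{Rad}(T(r))\le c_0\,\frac{r^2}{b+r}. \tag{3}$$
Here $c_0=c_0(L)$ is chosen small, and then $C_0=C_0(L)$ is chosen large.

The *level* of $f$ is $\operatorname{lev}f=\lceil\Psi(f)/\zeta\rceil$. Fix $f_0\in F$ of least level, for example $f_0=0$ if $0\in F$. Put $D=\|f^*-f_0\|$ when the metric is known and $D=0$ when it is unknown. Set
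$$\delta(r)=C\log(e+b/r)\,e^{-ck(r)}+C\log\Big(1+\frac D{\sigma+r}\Big)e^{-cN}.$$

**Theorem 1.** Assume (M). There is a procedure $\hat f_r$ that uses $2N$ observations and the inputs $F,\Psi,\zeta,L,\sigma,r$ (and $\mathsf d$, if known), with the following property. If some $r_0\le r$ is $b$-admissible, then with probability at least $1-\delta(r)$,
$$\mathcal E(\hat f_r)\le r^2\quad\text{and}\quad\hat f_r-f^*\in T(r).$$
The procedure does not need $b$. It may be given a guess $b_0\in[0,\sigma]$, by default $\sigma$. If $b=b_0$, the factor $\log(e+b/r)$ can be omitted.

**Theorem 2.** Assume (M). Let $r_1\ge\dots\ge r_M>0$ and $\infty\ge\rho_1\ge\dots\ge\rho_M>0$ be given. There is a procedure $\hat f$ using $3N$ observations with the following property. Suppose that some $r_0\le r_{\ell^*}$ is $b$-admissible, and that $\Psi\le\rho_\ell$ on $T(r_\ell)$ for all $\ell\le\ell^*$. Then with probability at least $1-2\sum_{\ell\le\ell^*}\delta(r_\ell)$,
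$$\|\hat f-f^*\|^2\le\mathcal E(\hat f)\le4r_{\ell^*}^2,\qquad\Psi(\hat f-f^*)\le3\rho_{\ell^*}. \tag{4}$$
The procedure knows neither $\ell^*$ nor $b$.

Write $\mathcal M(T,a)$ for the $a$-packing number of $T$ in $L_2$.

**Corollary 3.** Assume (M) and (S). Let $f^*\in F_{\ell^*}$ and $\zeta=\rho_M/2$, and write $r=r_{\ell^*}$, $\rho=\rho_{\ell^*}$. Then $T(r_\ell)\subset F_{f^*,\rho_\ell,r_\ell}$ for all $\ell\le\ell^*$. If $b^*\le r$, the conclusion of Theorem 2 holds, with $\log(e+b/r_\ell)\le2$, provided
$$\log\mathcal M(F_{f^*,\rho,r},cr)\le cN\min\{1,r^2/\sigma^2\}$$
and, when the metric is unknown, $\operatorname{Rad}(F_{f^*,\rho,r})\le cr$.

Thus for $b^*\le r$, up to constants, the requirement $r>\max\{\lambda_{\mathbb Q},\lambda_{\mathbb M},r_E,\tilde r_{\mathbb M}\}$ of [1] becomes
$$r>\max\{\lambda_{\mathbb Q},\lambda_{\mathbb M},r_E\}\ \ \text{(unknown metric)},\qquad r>\max\{\lambda_{\mathbb Q},\lambda_{\mathbb M}\}\ \ \text{(known metric)}.$$
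For larger $b^*$, Theorem 2 applies with (2) and (3). Section 5 explains how to retain the guarantee of [1] at any index where it is preferable.

Since $W_K\le w$, the case $b=\sigma$, $\Psi=0$ of Theorem 1 contains the bound of [5] for a given noise level. Their global entropy condition implies $\log(1+D/r)\le CN$, which is all we need to absorb the second term of $\delta$.

### Optimality

Fix $\mu$ and a class $F$ with $L_4$–$L_2$ equivalence. Let $\mathcal R(b)$ be the minimax expected excess risk over targets with $\|\xi\|_{L_4}\le\sigma$ and $b^*\le b$. The infimum is over $F$-valued procedures that use $3N$ observations and may know $\mu,\sigma,b$.

Put $F_h(r)=\{u\in F-h:\|u\|\le r\}$. Let $r_b$ be the infimum of those $r$ for which (2) holds with $F_h(r)$ in place of $T(r)$, for every $h\in F$. If this infimum exceeds $\sigma$, set $r_b=\sigma$.

**Theorem 4.** If $\sigma/\sqrt N\le\operatorname{diam}F\le\sigma$, then for every $b\in[0,\sigma]$,
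$$\frac{c\,r_b^2}{\log(e+b/r_b)}\le\mathcal R(b)\le C\,r_b^2.$$
If $b=\sigma$ and $V$ is a space of centred jointly Gaussian variables of dimension at most $N$, the logarithm can be omitted.

In dimension at most $N$ we have $W_N\asymp w$ (Lemma 8). So in the last case the Gaussian fixed point is the exact agnostic rate.

**Corollary 5.** Let $\sigma=1$, $\operatorname{diam}F\le1$ and $p>2$. Suppose $\log\mathcal M(F,a)\le Aa^{-p}$ for all $a>0$, and $\log\mathcal M(F,a)\ge a^{-p}/A$ for $a\le1/A$. Then for $N\ge N_0$ and all $b\in[0,1]$,
$$\mathcal R(b)\asymp N^{-2/(p+2)}+b^{1-2/p}N^{-1/p}. \tag{5}$$
The constants and $N_0$ depend only on $L,A,p$.

For $N^{-1/(p+2)}\ll b\ll1$, the rate (5) is smaller than that of [8], although the assumptions differ.

**Proposition 6.** Let $N\ge1$ and $0<2a\le b\le\sigma/2$. There are a convex class $F$ and a finite family of distributions, each satisfying (M) with $L=3$ and
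$$b^*\le b,\qquad w(F-f^*)\le3a,\qquad\operatorname{Rad}(F-f^*)\le4a,$$
such that every $F$-valued procedure using $3N$ observations has $\mathbb E\,\mathcal E(\hat f)\ge ab/2$ for one of these distributions.

For this family and large $N$, condition (2) holds at $r^2\asymp\sigma a/\sqrt N+\sigma^2/N$, while (3) holds at $r^2\asymp ab$. So the dependence on $b$ in (3) is sharp. Taking $a\asymp b\asymp\sigma$ shows that removing the distance oracle from [5] can cost a factor $\sqrt N$.

### Two examples

*Ellipsoids.* Let $\sigma=1$, let $X$ be isotropic in $\mathbb R^N$, and take the linear class $\{t:\sum_i i^{2/p}t_i^2\le1/4\}$ with $p>2$. Its entropy is $O(a^{-p})$, and $\operatorname{Rad}(F-f^*)=O(N^{-1/p})$. Hence (2) and (3) both hold at the rate (5), so no metric is needed. With Gaussian design and noise, the squared multiplier and Gaussian fixed points of [1, 3, 4, 5] have order $N^{-1/p}$ however small $b$ is. In infinite dimension the Gaussian width is infinite, but (5) still holds with a known metric.

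*Sparse regression.* Let $X$ be isotropic in $\mathbb R^n$, let $F$ be all linear forms, and let $\Psi=\|\cdot\|_1$. Then $b^*=0$ and the metric is known. Suppose $t^*$ is within $\ell_1$-distance $\sqrt s\,r$ of an $s$-sparse vector, and $\zeta\le\sqrt s\,r$. Then $\|u\|_1\le5\sqrt s\,r$ on $T(r)$, so $w(T(r))\le Cr\sqrt{s\log(en/s)}$. Theorem 1 applies once
$$N\ge Cs\log(en/s),\qquad r^2\ge C\sigma^2s\log(en/s)/N.$$
This is the tournament-lasso rate of [1] with four moments of $X$ instead of $\log n$ moments. The second term of $\delta$ is absorbed when $N\ge C\log\log(3+\|t^*\|_2/\sigma)$. For exactly sparse vectors, weak-moment bounds are known through VC dimension [9]. The argument here applies to any norm.

**Scope and credit.** The procedures are not computationally efficient, $\sigma$ is assumed known, and contamination is not treated. Chaining with robust mean estimators comes from [5], and empirical distance oracles from [1, 2]. Iterated local nets go back to Le Cam and Birgé; see also [7, 12]. Descent sets are standard [13], and the final selection is a form of Lepski's method. The new ingredients are the truncation at $K(r,b)$, chains that respect $\Psi$ and are checked against the data, and the iterated posterior in Lemma 11.

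## 3. Tools

For $1\le t\le N/9$, let $\operatorname{MOM}_t(Z)$ be the median of the means of $\lceil8t\rceil$ disjoint blocks, each containing $\lfloor N/\lceil8t\rceil\rfloor$ independent copies of $Z$.

**Lemma 7.** With probability at least $1-e^{-t}$,
$$|\operatorname{MOM}_t(Z)-\mathbb EZ|\le9\|Z\|\sqrt{t/N}.$$
We then call the estimate *accurate*.

*Proof.* Blocks have size at least $N/(18t)$. By Chebyshev's inequality, each block mean violates the bound with probability at most $1/4$. Hoeffding's inequality finishes the proof. ∎

If $T$ lies in the ball of radius $r$ and has an $a$-net of $m$ of its points, the Gaussian maximal inequality gives
$$W_K(T)\le r\sqrt{2\log m}+a\sqrt{2K}. \tag{6}$$

We use two classical facts about finite sets $S\subset L_2$, both with absolute constants [10].

- *Sudakov's inequality.* If $S$ is $a$-separated, then $w(S)\ge ca\sqrt{\log|S|}$.
- *The majorizing measure theorem.* There are successively finer partitions $\mathcal B_n$ of $S$ with $|\mathcal B_n|\le2^{2^n}$ and $\sup_u\sum_{n\ge0}2^{n/2}\operatorname{diam}\mathcal B_n(u)\le Cw(S)$. Here $\mathcal B_n(u)$ is the cell containing $u$.

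A *$(\kappa,m)$-tree* on a set is a sequence of successively finer partitions $\mathcal A_0,\dots,\mathcal A_m$ with $|\mathcal A_s|\le\exp(2^s\kappa)$. Its *cost* for a symmetric function $\mathsf d$ is
$$\sup_f\sum_{s=0}^m2^{s/2}\operatorname{diam}_{\mathsf d}\mathcal A_s(f).$$
No triangle inequality for $\mathsf d$ is required. We may pass to a subset, decrease $m$ or increase $\kappa$ without increasing the cost.

**Lemma 8.** Let $\kappa\ge1$ and $K=2^m\kappa$. Every bounded $T\subset L_2$ has a $(\kappa,m)$-tree of $L_2$-cost at most $CW_K(T)/\sqrt\kappa$. If $\dim\operatorname{span}T\le K$, then $w(T)\le CW_K(T)$. The constant $C$ is absolute.

*Proof.* Put $W=W_K(T)$ and $a=C'W/\sqrt K$, with $C'$ large. Since $\log\lfloor e^K\rfloor\ge K/2$, Sudakov's inequality rules out $\lfloor e^K\rfloor$ points of $T$ at mutual distances greater than $a$. So $T$ has an $a$-net $S\subset T$ with $|S|\le e^K$, and $w(S)\le W$. The second claim follows from $w(T)\le w(S)+a\sqrt K$.

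For the first claim, let $n_0=\lfloor\log_2\kappa\rfloor$. Pull the partitions $\mathcal B_{n_0+s}$ of $S$ back to $T$ by a nearest-point map. The resulting cost is at most
$$C2^{-n_0/2}W+2a\sum_{s\le m}2^{s/2}\le C''W/\sqrt\kappa.\qquad∎$$

## 4. Proof of Theorem 1

Fix constants by
$$\Lambda=4L^2,\qquad\beta=\tfrac1{256},\qquad\eta=\frac\beta{8\Lambda^2},\qquad10800\,\Lambda^3\sqrt{6\gamma}=\beta.$$
For $R>0$ put
$$\kappa(R)=\gamma k(R),\qquad m_b(R)=\lfloor2\log_2(1+b/R)\rfloor.$$
We take $C_0\ge1/\gamma$, so that $\kappa(R)\ge1$ for $R\ge r_0$.

The following objects are used only in the analysis:
$$j^*=\operatorname{lev}f^*,\qquad B(R)=\{f\in F:\operatorname{lev}f\le j^*,\ \|f-f^*\|\le R\},\qquad\theta=\frac{\eta r}{b+r}.$$
By convexity, $B(R)-f^*\subset T(R)\subset(R/R')T(R')$ whenever $R\ge R'$. In particular, (3) at $r_0$ implies (3) at $r$.

Apply Lemma 8 to $T(r_0)$, noting that $2^{m_b(r_0)}\kappa(r_0)\le K(r_0,b)$. Condition (2) and rescaling give, for small $c_0$:
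$$\text{for all }R\ge r,\ B(R)\text{ has a }(\kappa(r),m_b(r))\text{-tree of }L_2\text{-cost at most }\eta R. \tag{7}$$

### 4.1 The first sample

**Lemma 9.** From $N$ observations one can construct a symmetric function $\mathsf d\ge0$ vanishing on the diagonal, a point $z_0\in F$ and a number $R_0\ge r$ with the following properties. With probability at least $1-Ce^{-cN}$, we have $z_0\in B(R_0)$, $R_0\le C(D+\sigma+r)$, and
$$\|f-h\|-\theta R\le\mathsf d(f,h)\le\Lambda\|f-h\|+\theta R\qquad(R\ge r,\ f,h\in B(R)). \tag{8}$$

*Proof.* Form $N'=\lfloor N/q\rfloor$ blocks of size $q=\lceil64L^4\rceil$. Let $|v|_j$ be the average of $|v|$ on block $j$.

For $u\in V$, Hölder's inequality gives $\|u\|\le L^2\|u\|_{L_1}$. By Chebyshev's inequality, the variable
$$Z_j(u)=\big||u|_j-\|u\|_{L_1}\big|-\tfrac12\|u\|_{L_1}$$
is positive with probability at most $1/16$. Also $\mathbb P(|\xi|_j>16\sigma)\le1/16$. Hence, with probability at least $1-e^{-cN}$, we have $|\xi|_j\le16\sigma$ on at least $7/8$ of the blocks.

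*Known metric.* The given $\mathsf d$ satisfies (8). Take
$$z_0=f_0,\qquad R_0=r+2L^2\big(\operatorname{med}_j|Y-f_0|_j+16\sigma\big).$$
With probability at least $1-e^{-cN}$, we have $Z_j(f^*-f_0)\le0$ on at least $7/8$ of the blocks. The median then lies between $D/(2L^2)-16\sigma$ and $3D/2+16\sigma$, which proves the claim.

*Unknown metric.* Put $\mathsf d(f,h)=2L^2\operatorname{med}_j|f-h|_j$. Let $U=T(r)-T(r)$, $\tau=\theta r/(2L^2)$ and $\phi(x)=\min\{1,x_+/\tau\}$. Symmetrization and contraction [11] give
$$\mathbb E\sup_{u\in U}\frac1{N'}\sum_j\big(\phi(Z_j(u))-\mathbb E\phi(Z_j(u))\big)\le\frac2\tau\Big(\mathbb E\sup_{u\in U}\frac1{N'}\sum_j\varepsilon_j\big(|u|_j-\|u\|_{L_1}\big)+\frac r{\sqrt{N'}}\Big).$$
The variables $|u|_j-\|u\|_{L_1}$ are centred. Desymmetrize over blocks, symmetrize over individual observations, and remove the absolute value by contraction. This bounds the expectation on the right by $C\operatorname{Rad}(T(r))$.

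By (3), $\operatorname{Rad}(T(r))/\tau\le Cc_0$. Since $b\le\sigma$, we also have $r/(\tau\sqrt{N'})\le C/\sqrt{k(r)}$. So the right side is at most $1/8$ when $c_0$ is small and $C_0$ is large.

We have $\mathbb E\phi(Z_j(u))\le1/16$. By the bounded differences inequality, with probability at least $1-e^{-cN}$, every $u\in U$ satisfies $Z_j(u)\le\tau$ on at least $3/4$ of the blocks. By homogeneity, for $R\ge r$ and $f,h\in B(R)$, at least $3/4$ of the blocks satisfy
$$\|f-h\|-\theta R\le2L^2|f-h|_j\le3L^2\|f-h\|+\theta R. \tag{9}$$
This gives (8).

Let $z_0$ have least level among the $f\in F$ with $|Y-f|_j\le16\sigma$ on at least $7/8$ of the blocks. If there is none, take $f_0$. On our event $f^*$ qualifies, so $\operatorname{lev}z_0\le j^*$, and $|z_0-f^*|_j\le32\sigma$ on at least $3/4$ of the blocks. By (9), $x=\|z_0-f^*\|$ satisfies $x\le64L^2\sigma+\theta\max\{x,r\}$. Thus $R_0=r+128L^2\sigma$ works. ∎

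From now on, condition on a first sample for which Lemma 9 holds. All remaining estimates in this section use the second sample.

### 4.2 One round

A round takes a scale $R\ge r$ and a centre $z\in F$. Write $\kappa=\kappa(R)$ and $\mathcal L_f=(f(X)-Y)^2$. The round uses the depths
$$\mathcal D(R)=\{m\in\mathbb Z:0\le m\le\min(m_\sigma(R),e^\kappa)\}\cup\{m_{b_0}(R)\}.$$
There are at most $e^{2\kappa}$ of them.

We may assume that $m_b(R)\in\mathcal D(R)$ for all $R\ge r$. This holds if $b=b_0$ or $m_b(r)\le e^{\kappa(r)}$. In the remaining case $\delta(r)\ge1$, and there is nothing to prove.

**Step 1: trees.** For $0\le j\le\infty$ let
$$A_j=\{f\in F:\operatorname{lev}f\le j,\ \mathsf d(f,z)\le2\Lambda R\}.$$
For each $m\in\mathcal D(R)$, take the largest $A_j$ that has a $(\kappa,m)$-tree of $\mathsf d$-cost at most $\beta R$, and fix such a tree. Skip $m$ if there is none.

A largest such set exists. A tree is a labelling of points by a fixed finite set, subject to constraints that each involve finitely many points. So if every $A_j$ with $j<\infty$ has a suitable tree, then so does $A_\infty$, by Tychonoff's theorem.

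**Step 2: paths.** In every cell choose a representative of least level. Each cell of $\mathcal A_m$ determines a path $\pi_{-1}=z,\pi_0,\dots,\pi_m$, where $\pi_s$ represents the cell of $\mathcal A_s$ containing it. Steps 1 and 2 do not use the second sample.

**Step 3: certification.** Put $t_s=6\cdot2^s\kappa\le6\gamma N$. A path is *certified* if
$$\sum_{s=0}^m2^{s/2}\sqrt{\operatorname{MOM}_{t_s}\big((\pi_s-\pi_{s-1})^2\big)}\le12\Lambda R.$$
Its *score* is $\sum_{s=0}^m\operatorname{MOM}_{t_s}(\mathcal L_{\pi_s}-\mathcal L_{\pi_{s-1}})$.

**Step 4: selection.** Consider the certified paths of all depths. Keep those whose score is within $7\beta R^2$ of the smallest score. Among their endpoints, return one of least level. If no path is certified, return $z$.

Certification is needed because (8) says nothing about functions of level above $j^*$.

**Lemma 10.** Suppose $z\in B(R)$ and all estimates in Step 3 are accurate. Then the returned function $g$ satisfies $\operatorname{lev}g\le j^*$ and $\mathcal E(g)\le R^2/16$.

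*Proof.* *Certified paths have correct scores.* By (M), Lemma 7 and the choice of $\gamma$, an accurate estimate with $t\le6\gamma N$ satisfies
$$\tfrac12\|u\|^2\le\operatorname{MOM}_t(u^2)\le\tfrac32\|u\|^2\qquad(u\in V). \tag{10}$$
So a certified path has $\sum_s2^{s/2}\|\pi_s-\pi_{s-1}\|\le24\Lambda R$, and it stays within $25\Lambda R$ of $f^*$.

For $f,h\in F$ within that distance of $f^*$, the identity $\mathcal L_f-\mathcal L_h=(f-h)(f+h-2f^*-2\xi)$ and (M) give
$$\|\mathcal L_f-\mathcal L_h\|\le50\Lambda^2(\sigma+R)\|f-h\|. \tag{11}$$
Since $(\sigma+R)\sqrt{t_s/N}=2^{s/2}\sqrt{6\gamma}\,R$, every certified path satisfies
$$\big|\text{score}-(\mathcal E(\pi_m)-\mathcal E(z))\big|\le9\cdot50\cdot24\,\Lambda^3\sqrt{6\gamma}\,R^2=\beta R^2. \tag{12}$$

*One of the trees contains $f^*$.* By (8), $f^*\in A_{j^*}$. If $f\in A_{j^*}$ and $x=\|f-f^*\|\ge R$, then (8) gives $x\le R+2\Lambda R+\theta x$. Hence $A_{j^*}\subset B(4\Lambda R)$.

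We have $\theta\sum_{s\le m_b(r)}2^{s/2}\le4\eta$. Together with (7) and (8), this shows:
$$\text{for all }R'\ge r,\ B(R')\text{ has a }(\kappa(r),m_b(r))\text{-tree of }\mathsf d\text{-cost at most }2\Lambda\eta R'. \tag{13}$$
For $R'=4\Lambda R$ this bound equals $\beta R$. So the set chosen in Step 1 at depth $m=m_b(R)$ contains $A_{j^*}$.

*The path of $f^*$ is good.* Consider the path through the cells containing $f^*$ in that tree. Its representatives have least level, so they lie in $A_{j^*}$. Let $a_s$ be the $L_2$-diameter of $\mathcal A_s(f^*)\cap A_{j^*}$. By (8),
$$\sum_{s=0}^m2^{s/2}a_s\le\beta R+16\Lambda\eta R\le\tfrac32\beta R.$$
We have $\|\pi_0-z\|\le5\Lambda R$, and $\|\pi_s-\pi_{s-1}\|\le a_{s-1}$ for $s\ge1$. So $\sum_s2^{s/2}\|\pi_s-\pi_{s-1}\|\le6\Lambda R$, and the path is certified by (10). Moreover,
$$\|\pi_m-f^*\|\le a_m\le\tfrac32\beta R\,2^{-m/2}\le\frac{3\sqrt2}2\cdot\frac{\beta R^2}{b+R}.$$
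By (1), $\mathcal E(\pi_m)\le2(b+R)\|\pi_m-f^*\|\le5\beta R^2$.

*Selection.* By (12), this path has score at most $6\beta R^2-\mathcal E(z)$, and every certified path has score at least $-\beta R^2-\mathcal E(z)$. So this path is kept, and $\operatorname{lev}g\le j^*$. Applying (12) to the selected path gives $\mathcal E(g)\le14\beta R^2\le R^2/16$. ∎

### 4.3 Iteration

For each $R$, construct a set $P_R\subset F$ level by level. At step $j$, extend the current set to a maximal subset of $\{\operatorname{lev}\le j\}$ whose mutual $\mathsf d$-distances exceed $R/8$. This set has two properties.

1. Every $g\in F$ has a point $z'\in P_R$ with $\operatorname{lev}z'\le\operatorname{lev}g$ and $\mathsf d(g,z')\le R/8$.
2. For $R\ge r$, we have $|P_R\cap B(R)|\le e^{\kappa(r)}$. Indeed, each cell of the first partition in (13) contains at most one point of $P_R$.

Start with the centre $z_0$ and the smallest scale $R=2^ir$ that is at least $R_0$. Run a round and obtain $g$. If $R=r$, output $\hat f_r=g$. Otherwise, continue at scale $R/2$ with the centre $z'$ from property 1.

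Suppose the conclusion of Lemma 10 holds in a round. By (1) and (8), $x=\|z'-f^*\|$ satisfies
$$x\le R/4+R/8+\theta\max\{x,R\}.$$
Hence $z'\in P_R\cap B(R/2)$.

It therefore suffices that, at each scale $R$, all estimates are accurate for every centre in $P_{2R}\cap B(R)$. In the first round only the centre $z_0$ is needed. These sets of centres do not depend on the second sample.

For each centre and depth there are at most $\exp(2^s\kappa)$ pairs $(\pi_{s-1},\pi_s)$, with two estimates per pair. The failure probability at scale $R$ is thus at most
$$e^\kappa\cdot e^{2\kappa}\sum_{s\ge0}2e^{2^s\kappa}e^{-6\cdot2^s\kappa}\le e^{-\kappa(R)}.$$

For $R\le\sigma$ we have $k(2R)\ge\frac{16}9k(R)$, so those scales contribute at most $Ce^{-\kappa(r)}$. There are at most $C+C\log(1+D/(\sigma+r))$ other scales, and each contributes at most $e^{-\gamma N/4}$. Including Lemma 9, the total failure probability is at most $\delta(r)$.

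Outside this event, Lemma 10 applies to the last round. It gives $\mathcal E(\hat f_r)\le r^2/16$ and $\Psi(\hat f_r)\le\Psi(f^*)+\zeta$. ∎

## 5. Adaptation

**Proof of Theorem 2.** Compute $g_\ell=\hat f_{r_\ell}$ for all $\ell$ from the first $2N$ observations. With probability at least $1-\sum_{\ell\le\ell^*}\delta(r_\ell)$,
$$\mathcal E(g_\ell)\le r_\ell^2,\qquad\Psi(g_\ell-f^*)\le\rho_\ell\qquad(\ell\le\ell^*). \tag{14}$$
Condition on such an outcome. Put $\kappa_j=\kappa(r_j)$ and $t_j=\max\{1,2\kappa_j\}$. For $j<\ell$, say that $g_\ell$ *passes test $j$* if, on the third sample,
$$\Psi(g_\ell-g_j)\le2\rho_j,\qquad\operatorname{MOM}_{t_j}\big((g_\ell-g_j)^2\big)\le6r_j^2,\qquad\operatorname{MOM}_{t_j}(\mathcal L_{g_\ell}-\mathcal L_{g_j})\le2r_j^2.$$
Let $\hat\ell$ be the largest index such that each of $g_1,\dots,g_{\hat\ell}$ passes all its tests. Output $g_{\hat\ell}$.

Suppose $j\le\ell^*$ and $\|g_\ell-g_j\|\le4r_j$. By (11), an accurate estimate of the risk difference then has error at most $r_j^2$. Together with (10), this has two consequences when the estimates are accurate.

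- If $j<\ell\le\ell^*$, then $g_\ell$ passes test $j$.
- If $\ell>\ell^*$ and $g_\ell$ passes test $\ell^*$, then $\|g_\ell-g_{\ell^*}\|\le4r_{\ell^*}$, and so $g_\ell$ satisfies (4).

Let $\ell'$ be the first index after $\ell^*$ whose candidate violates (4), if there is one. It does not depend on the third sample. We need accuracy only for the pairs $j<\ell\le\ell^*$ and for the pair $(\ell^*,\ell')$, since then $\ell^*\le\hat\ell<\ell'$.

Put $\Sigma=\sum_{j\le\ell^*}e^{-\kappa_j}$. We may assume $\Sigma\le1$. Since $\kappa_j\ge\kappa_\ell$ for $j<\ell$, the probability of an inaccurate estimate is at most
$$\Sigma^2+2e^{-2\kappa_{\ell^*}}\le2\Sigma\le\sum_{\ell\le\ell^*}\delta(r_\ell).\qquad∎$$

This proof uses only property (14) of the candidates. At any index $\ell$ we may therefore take instead a winner of the first three phases of [1], after multiplying its radius by a constant. The two guarantees can thus be combined index by index.

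**Proof of Corollary 3.** Let $\ell\le\ell^*$, and suppose $u\in T(r_\ell)$ has $\Psi(u)>\rho_\ell$. A multiple $u'$ of $u$ lies in $T(r_\ell)$ and has $\Psi(u')=\rho_\ell$. By (S),
$$\Psi(f^*+u')\ge\Psi(f^*)+\tfrac35\rho_\ell>\Psi(f^*)+\zeta,$$
a contradiction. This proves the inclusion.

Take $b=b^*\le r$. Then $K(r,b)\le4k(r)$, so (6) and the packing hypothesis give the width condition in (2). Condition (3) follows from $\operatorname{Rad}(T(r))\le c_0r/2$. If $k(r)<C_0$, the probability bound is vacuous for large $C$. Otherwise Theorem 2 applies. ∎

## 6. Lower bounds

Fix $h\in F$. For $v\in V$, consider the target
$$Y=h(X)+v(X)+(\sigma/4)\,g_0,$$
where $g_0$ is an independent standard Gaussian variable. The function $h+v-f^*$ belongs to $V$ and has norm at most $\|v\|$. So this target is allowed in the definition of $\mathcal R(b)$ if $\|v\|\le b/(2L)$. It is also allowed if $h+v\in F$. The laws $P_v$ of the sample satisfy
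$$\mathrm{KL}(P_v\,\|\,P_0)=24N\|v\|^2/\sigma^2. \tag{15}$$

Put
$$H(v)=\sup_{t\in F-h}\big(2\langle v,t\rangle-\|t\|^2\big).$$
This function is convex, and $0\le H(v)\le\|v\|^2$. The excess risk of $h+t$ is $H(v)-2\langle v,t\rangle+\|t\|^2$. Therefore, under any prior on $v$, every $F$-valued procedure has Bayes risk at least
$$\mathbb EH(v)-\mathbb EH\big(\mathbb E[v\mid\text{data}]\big). \tag{16}$$

Let $\alpha=\sigma/(16L\sqrt N)$. Call a random vector $v$ *$\alpha$-sub-Gaussian* if $\mathbb Ee^{\langle v,u\rangle}\le e^{\alpha^2\|u\|^2/2}$ for all $u$. The next lemma uses each posterior mean as the next prior, so that (16) telescopes.

**Lemma 11.** Let $1\le K\le4Nb^2/\sigma^2$, and let $S\subset F_h(\rho)$ have at most $e^K$ points. There are $\alpha$-sub-Gaussian vectors $v_J$ in $\operatorname{span}S$, with $\mathbb E\|v_J\|^2\le4^{1-J}\alpha^2K$, such that
$$J\,\mathcal R(b)\ge2\alpha\big(w(S)-2\rho\big)-\rho^2-\mathbb EH(v_J)\qquad(J\ge1).$$

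*Proof.* Suppose a law $\nu$ is $a$-sub-Gaussian. The Donsker–Varadhan inequality, applied to linear functions, gives
$$\Big\|\int v\,d\nu'(v)\Big\|^2\le2a^2\,\mathrm{KL}(\nu'\|\nu)\quad\text{for every law }\nu'. \tag{17}$$

*The first prior.* Let $g$ be a standard Gaussian vector in $\operatorname{span}S$, and let $t(g)\in S$ maximize $\langle g,t\rangle$. Call a cell $\{t(g)=t\}$ *small* if its probability is below $e^{-2K}$. Some cell is not small. Merge all small cells into one such cell, which keeps its label, and let $t'(g)$ be the resulting label.

By (17), $\|\mathbb E[g\mid A]\|\le\sqrt{2\log(1/\mathbb P(A))}$ for every event $A$. Summing over the small cells gives
$$\mathbb E\langle g,t-t'\rangle\le2\rho\cdot e^K\cdot e^{-2K}\cdot2\sqrt K\le2\rho.$$

Put $v_0=\alpha\,\mathbb E[g\mid t']$. It is $\alpha$-sub-Gaussian by Jensen's inequality, and $\|v_0\|\le2\alpha\sqrt K\le b/(4L)$. Moreover,
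$$\mathbb EH(v_0)\ge2\mathbb E\langle v_0,t'\rangle-\rho^2\ge2\alpha\big(w(S)-2\rho\big)-\rho^2.$$

*Iteration.* Given $v_j$, draw data from $P_{v_j}$ and put $v_{j+1}=\mathbb E[v_j\mid\text{data}]$. Conditional expectation preserves both the sub-Gaussian property and the bound $b/(4L)$ on the norm. So (16) gives
$$\mathcal R(b)\ge\mathbb EH(v_j)-\mathbb EH(v_{j+1}).$$
Apply (17) to the posterior, and bound the mutual information using (15):
$$\mathbb E\|v_{j+1}\|^2\le2\alpha^2I(v_j;\text{data})\le\frac{48N\alpha^2}{\sigma^2}\,\mathbb E\|v_j\|^2\le\tfrac14\mathbb E\|v_j\|^2.$$
Summing the risk inequalities over $j<J$ proves the lemma. ∎

### Proof of Theorem 4

*Upper bound.* By (1), $\mathcal E\le3\sigma^2$ on $F$, which settles the case $r_b=\sigma$. Otherwise choose $r<\min\{2r_b,\sigma\}$ for which (2) holds at every centre.

Apply Theorem 2 with the exact metric, $\Psi=0$ and $b_0=b$. Use the radii $2^ir$, up to the first one that is at least $\sigma$. Since $D\le\sigma$ and $Nr^2/\sigma^2\ge1$, we get
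$$\mathbb P\big(\mathcal E(\hat f)>4^{i+1}r^2\big)\le Ce^{-c4^i}\qquad(i\ge0).$$
Hence $\mathbb E\,\mathcal E(\hat f)\le Cr^2$.

*Lower bound.* Put $r=r_b/2$. If $k(r)<C_0$, then $r^2\le C\sigma^2/N$. In that case, testing two points of $F$ at distance $\sigma/(10\sqrt N)$ gives $\mathcal R(b)\ge c\sigma^2/N$, by (15).

Otherwise, write $k=k(r)$ and $K=K(r,b)$. There is an $h\in F$ with
$$W_K(F_h(r))>c_0r\sqrt k.$$

Suppose first that $b<r$, so that $K\le4k$. By (6), $F_h(r)$ contains a $(c_0r/5)$-separated set of log-cardinality greater than $(c_0/5)^2k$. Scale this set by $c_0/100$. The corresponding targets are well specified, and their divergences (15) are at most $\frac14(c_0/5)^2k$. Fano's inequality gives $\mathcal R(b)\ge cr^2$.

Suppose now that $b\ge r$, so that $K\le4Nb^2/\sigma^2$. Choose $S\subset F_h(r)$ with $|S|\le e^K$ and $w(S)>c_0r\sqrt k\ge4r$. Apply Lemma 11 to $\lambda S$, with $\lambda=c_0/(64L)$ and $\rho=\lambda r$. Since $\alpha\sqrt k\ge r/(32L)$,
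$$J\,\mathcal R(b)\ge\lambda^2r^2-4^{-J}b^2.$$
Taking $J=\lceil C\log(e+b/r)\rceil$ proves the general lower bound.

*Gaussian design.* Here $b=\sigma$, and we keep $S$ and $\lambda$. We use a Gaussian prior; for linear objectives, the corresponding characterization by Gaussian width appears in [14].

Let $v=\alpha g$, with $g$ standard Gaussian in $V$. Then
$$\mathbb EH(v)\ge2\alpha\lambda w(S)-\lambda^2r^2\ge\lambda^2r^2.$$
Let $\mathbf X$ be the design matrix in an orthonormal basis of $V$, and put $Q=\mathbf X^\top\mathbf X/(16L^2N)$. Given $\mathbf X$, the posterior mean is a centred Gaussian vector with covariance $\alpha^2Q(I+Q)^{-1}\preceq\alpha^2I$.

Since $\mathbb E\|\mathbf X\|_{\rm op}\le\sqrt{3N}+\sqrt N$, we have $\|Q\|_{\rm op}\le2$ with probability at least $1/2$. On that event the covariance is at most $\frac23\alpha^2I$. By convexity of $H$ and $H(0)=0$, the quantity (16) is at least
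$$\tfrac12\big(1-\sqrt{2/3}\big)\,\mathbb EH(v)\ge\lambda^2r^2/12.$$

The target is allowed whenever $\|g\|\le8\sqrt N$. Since $\mathcal E\le\sigma^2+2\sigma\|v\|$, the complementary event contributes at most $C\sigma^2e^{-N}$ to the Bayes risk. This is at most $\lambda^2r^2/24$ for large $C_0$, because $r^2\ge C_0\sigma^2/N$. ∎

### Proof of Corollary 5

Constants may now depend on $L,A,p$. Let $K\ge1$, and stop Dudley's chaining at mesh $K^{-1/p}$. The links contribute $CK^{1/2-1/p}$, and the remainder is bounded by the Gaussian maximal inequality or by Cauchy–Schwarz. This gives
$$W_K(F-h)\le CK^{1/2-1/p},\qquad\mathbb E\sup_{t\in F-h}\langle v,t\rangle\le C\alpha K^{1/2-1/p}, \tag{18}$$
where $v$ is any $\alpha$-sub-Gaussian vector with $\mathbb E\|v\|^2\le4\alpha^2K$.

By the first bound, (2) holds for $r\le1$ once $r^2\ge C(b+r)^{1-2/p}N^{-1/p}$. Theorem 4 then gives the upper bound in (5).

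For the lower bound, cover $F$ by at most $\exp(A\rho^{-p})$ balls of radius $\rho$. If $a\le c\min\{\rho,1\}$, some $F_h(\rho)$ therefore contains an $a$-separated set of at least $\exp(a^{-p}/(2A))$ points. Take $\rho=a/c$, with $a$ a small multiple of $N^{-1/(p+2)}$. Fano's inequality and (15) give
$$\mathcal R(b)\ge cN^{-2/(p+2)}.$$

It remains to treat $b\ge C_1N^{-1/(p+2)}$, for a large constant $C_1$. Put
$$K=Nb^2,\qquad x=b^{1-2/p}N^{-1/p},\qquad a=(2AK)^{-1/p},\qquad\rho^2=c_1x.$$
Given $c_1$, the ratio $\rho/a$ is large when $C_1$ is large. So some $F_h(\rho)$ contains an $a$-separated set $S$ of $\lfloor e^K\rfloor$ points. Sudakov's inequality gives $\alpha w(S)\ge c_2x$, with $c_2$ independent of $c_1$.

Choose $c_1=c_2/6$. For large $N$ we have $4\alpha\rho+\rho^2\le2\alpha^2+3\rho^2\le c_2x$. Lemma 11 and (18) now yield, whenever $4^{-J}K\ge1$,
$$J\,\mathcal R(b)\ge c_2x-C4^{-J(1/2-1/p)}x.$$
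A sufficiently large constant $J$ gives $\mathcal R(b)\ge cx$. ∎

### Proof of Proposition 6

The example is in the spirit of [15]. Choose $\nu\le1/100$ so small that $n=\lceil4\nu^{-3N}\rceil$ satisfies $\sqrt\nu\log n\le1$.

The distributions are indexed by $i^*\in\{1,\dots,n\}$. Let $Z,\varepsilon_1,\dots,\varepsilon_n$ be symmetric signs. Let $B_{i^*}=1$, and let $B_i$ be Bernoulli$(\nu)$ for $i\ne i^*$. All these variables are independent. Define
$$X^{(i)}=ZB_i+\nu^{1/4}\varepsilon_i,\qquad Y=bZ,\qquad F=\Big\{a\langle t,\cdot\rangle:t_i\ge0,\ \sum_it_i=1\Big\}.$$

*The assumptions hold.* For $t\in\mathbb R^n$ put $m(t)=\sum_it_i\mathbb EB_i$. We have the orthogonal decomposition
$$\langle t,X\rangle=Zm(t)+Z\sum_it_i(B_i-\mathbb EB_i)+\nu^{1/4}\sum_it_i\varepsilon_i.$$
Its squared $L_2$ norm is at least $m(t)^2+\sqrt\nu\|t\|_2^2$. Its $L_4$ norm is at most $|m(t)|+(4^{1/4}+3^{1/4})\nu^{1/4}\|t\|_2$. Hence $L=3$ works.

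All functions in $F$ are bounded by $2a$. So $|\xi|\le2b\le\sigma$ and $\operatorname{Rad}(F-f^*)\le4a$. The decomposition also gives
$$w(F-f^*)\le a\big(1+2\nu^{1/4}\sqrt{\log n}\big)\le3a.$$
The vertex $i^*$ has risk $(b-a)^2+a^2\sqrt\nu\le b^2$. Therefore $b^*\le\|\xi\|\le b$.

*The index cannot be found.* For $t$ in the simplex,
$$\mathcal E(a\langle t,\cdot\rangle)\ge(b-am(t))^2-(b-a)^2-a^2\sqrt\nu\ge ab(1-\nu)(1-t_{i^*})-a^2\sqrt\nu.$$
Choose $i^*$ uniformly, and reveal all the underlying variables in the sample. The posterior of $i^*$ is uniform on the coordinates for which $B_i=1$ in all $3N$ observations. Their number is distributed as $1+\mathrm{Bin}(n-1,\nu^{3N})$. Hence every procedure satisfies
$$\mathbb E\,\hat t_{i^*}\le\mathbb E\,\frac1{1+\mathrm{Bin}(n-1,\nu^{3N})}\le\frac1{n\nu^{3N}}\le\frac14.$$
Its average excess risk is therefore at least $ab/2$. ∎

The other hypotheses of [5] also hold in this example. The same decomposition gives $L_4$–$L_2$ equivalence for $f-Y$, and $F$ lies arbitrarily close to a segment when $\nu$ is small.
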